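# A short proof of potential density for symmetric powers of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassett and Tschinkel proved that every K3 surface $S$ over a number field has a Hilbert scheme $S^{[n]}$ with potentially dense rational points. We give a short proof that uses a hyperplane section of $S$ in place of their covering family of elliptic curves. The only arithmetic input is the basic theory of heights. An additional elementary argument shows that $n$ can be the genus of any smooth curve of genus at least two on $S$.

## 1. Introduction

We work over $\overline{\mathbb Q}$. A variety is *potentially dense* if it has a model over a number field $L$ whose $L$-points are Zariski dense. This property is independent of the model, is a birational invariant, and passes to projectivized vector bundles. "General" means "in a dense Zariski open subset", and a *smooth curve* is projective and connected. We write $X^{(n)}$ for the symmetric power. For a surface $S$, the Hilbert scheme $S^{[n]}$ is birational to $S^{(n)}$.

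**Theorem 1** (Hassett–Tschinkel [HT, Theorem 6.3]). *Let $S$ be a K3 surface over a number field $K$. There are an integer $n\ge1$ and a finite extension $L/K$ such that $S^{[n]}(L)$ is Zariski dense.*

We also prove the sharper form of their result.

**Theorem 2.** *If $S_{\overline{\mathbb Q}}$ contains a smooth curve of genus $g\ge2$, one can take $n=g$.*

Theorem 2 applies to every base-point-free polarization of degree $2g-2$, and in particular when such a polarization generates the Picard group. It contains Theorem 6.1 and Remark 6.2 of [HT].

### Previous proofs

Hassett and Tschinkel view $S^{[g]}$ birationally as a family of Jacobians over $\mathbb P^g$. They construct a multisection from a product of $g$ elliptic curves on $S$ and translate it along the fibres. Their proof has three substantial inputs.

1. The Bogomolov–Mumford theorem that every K3 surface is covered by curves of geometric genus one ([MM], [HT, §4]). This is proved by deforming curves from a Kummer surface and then specializing stable maps.
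2. The Bogomolov–Tschinkel density theorem for elliptic K3 surfaces [BT].
3. Raynaud's theorem on the Manin–Mumford conjecture, used to find a point generating a dense subgroup of an abelian variety. An elementary replacement for this step is [ABR, Proposition 2.11].

Gong [G] recently proved potential density for all hyperkähler varieties of the known deformation types that have a rational Lagrangian fibration. This much more general result implies both theorems. Its proof uses Shafarevich–Tate twists, the structure of the Kähler cone and the hyperkähler SYZ theorem.

### What is new

The statements are known, and the contribution is a proof that uses none of these inputs. The new observation is that **a multisection can be built from a single curve of higher genus**. Let $D\subset S$ have geometric genus at most $d<g$, and let $|H|$ be a complete linear system of curves of genus $g$. The pairs

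$$(Z,C),\qquad Z\in D^{(d)},\quad Z\subset C\in|H|,$$

form, birationally, a projective bundle over the Jacobian of the normalization of $D$. They are therefore potentially dense. If $d$ is prime to $g-1$, an integer combination of $Z$ and $K_C$ has degree $g$, and this gives the multisection. For Theorem 1 we take $D$ to be a hyperplane section and $H$ a multiple of it.

The proof of Theorem 1 occupies Sections 2 and 3 and treats all K3 surfaces at once. Section 4 is needed only for Theorem 2.

From [HT] we keep the family of Jacobians and the strategy of translating a multisection through a well-chosen point. Lemma 3 is the height argument of Demjanenko and Manin (see [Se, §5.2]). Amerik [A] used the symmetric square of a nodal genus two curve as a potentially dense surface in $S^{[2]}$, in a different argument. We do not treat the separate results of [HT, §7] on $S^{[2]}$ in degree $2m^2$.

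## 2. Two lemmas

We use two standard facts about heights [HS, §§B.3, B.5]. First, a symmetric ample line bundle $\Theta$ on an abelian variety $J$ has a Néron–Tate height $\hat h$, which is a quadratic form on $J(\overline{\mathbb Q})$. Second, let $h$ be a height on a smooth curve $C$ attached to a divisor of degree one. Then $h$ is unbounded above, and for every morphism $f:C\to J$,

$$\hat h(f(p))/h(p)\longrightarrow \deg f^*\Theta\qquad\text{as } h(p)\to\infty .$$

**Lemma 3.** *Let $C$ be a smooth curve of positive genus with Jacobian $J$, and let $\xi$ be a divisor of degree $m\ge1$. For infinitely many $p\in C$, the class $\iota(p)=[mp-\xi]$ generates a Zariski dense subgroup of $J$.*

*Proof.* On the finite rank lattice $\operatorname{End}(J)$, consider the quadratic forms

$$q_p(\varphi)=\hat h(\varphi(\iota(p)))/h(p).$$

As $h(p)\to\infty$, they converge to the integer-valued quadratic form $q(\varphi)=\deg(\varphi\circ\iota)^*\Theta$. Differences of points of $\iota(C)$ generate $mJ=J$. So if $\varphi\ne0$, then $\varphi\circ\iota$ is nonconstant and $q(\varphi)>0$. Since $q$ has rational coefficients, it is positive definite over $\mathbb R$. Hence $q_p$ is positive definite once $h(p)$ is large.

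For such $p$, no nonzero endomorphism kills $\iota(p)$. But every proper closed subgroup $B\subset J$ is killed by a nonzero endomorphism $J\to J/B\to J$, by Poincaré reducibility. ∎

In particular, Jacobians are potentially dense. If $D$ is a smooth curve of genus $\gamma\le d$, then $D^{(d)}$ is birational to $\operatorname{Jac}(D)\times\mathbb P^{d-\gamma}$. Therefore

$$D^{(d)}\text{ is potentially dense whenever } d\ge\operatorname{genus}(D). \tag{1}$$

Now let $H$ be the class of a smooth curve $C\subset S$ of genus $g\ge1$. Since $K_S=0$ and $H^1(S,\mathcal O_S)=0$, adjunction gives $H^2=2g-2$ and an exact sequence

$$0\to H^0(S,\mathcal O_S)\to H^0(S,H)\to H^0(C,K_C)\to0. \tag{2}$$

Thus $|H|\cong\mathbb P^g$. Let $U\subset|H|$ be the open set of smooth members. Let $P\to U$ be the relative Picard scheme of degree $g$, with fibre $\operatorname{Pic}^g(C)$ over $C$. It is smooth over $U$ and irreducible of dimension $2g$.

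**Lemma 4.** *A general set of $g$ points of $S$ lies on a unique member of $|H|$, and this member is smooth. Moreover, $S^{(g)}$ is birational to $P$.*

*Proof.* Let $Z$ be a set of $g$ points on some $C\in U$. By (2) and Riemann–Roch,

$$h^0(S,H\otimes I_Z)=1+h^0(C,K_C-Z)=h^0(C,\mathcal O_C(Z)).$$

This number is $1$ for general $Z\subset C$. So the open set of reduced $Z\in S^{(g)}$ lying on a unique member $C$, with $C$ smooth, is nonempty. By the same formula, the morphism $Z\mapsto(C,\mathcal O_C(Z))\in P$ is injective on this open set. Both varieties have dimension $2g$, so it is birational. ∎

## 3. Proof of Theorem 1

Call an integer $d\ge1$ **good** if $d$ general points of $S$ lie on an integral curve of geometric genus at most $d$. By Lemma 4,

$$\text{the genus of a smooth curve on } S \text{ is good, if it is positive.} \tag{3}$$

**Proposition 5.** *Suppose that $S$ contains a smooth curve of genus $g$, and that some good integer $d<g$ is prime to $g-1$. Then $S^{[g]}$ is potentially dense.*

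*Proof.* Define $H$, $U$ and $P$ as above. By Lemma 4, it suffices to show that $P$ is potentially dense. For a divisor $Z$ of degree $d$ on $C\in U$, put

$$\alpha(Z,C)=[(2g-2)Z-dK_C]\in\operatorname{Jac}(C).$$

*Step 1: choice of a curve $D$.* By Lemma 4 and the goodness of $d$, there is a dense open set $\Omega\subset S^d$ of tuples of distinct points which

- impose independent conditions on $|H|$,
- lie on a smooth member of $|H|$, and
- lie on an integral curve of geometric genus at most $d$.

Choose $(p_1,\dots,p_d)\in\Omega$ and $C_0\in U$ through these points, and write $Z_0=p_1+\dots+p_d$. If we move $p_1$ along $C_0$, the tuple stays in $\Omega$ with finitely many exceptions. Apply Lemma 3 with

$$m=2g-2,\qquad \xi=dK_{C_0}-(2g-2)(p_2+\dots+p_d).$$

It lets us assume that $\alpha(Z_0,C_0)$ generates a dense subgroup of $\operatorname{Jac}(C_0)$. Now fix an integral curve $D$ of geometric genus at most $d$ through $Z_0$, and let $\tilde D$ be its normalization.

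*Step 2: the multisection.* Let $V\subset\tilde D^{(d)}$ be the open set of divisors whose image in $S$ consists of $d$ distinct points imposing independent conditions on $|H|$. We use the same letter for such a divisor and its image. Put

$$Y=\{(Z,C)\in V\times U: Z\subset C\}.$$

Lifting $Z_0$ to $\tilde D$ gives a point $y_0=(Z_0,C_0)\in Y$. The variety $Y$ is open in the projectivization of a vector bundle of rank $g+1-d$ on $V$. So $Y$ is irreducible of dimension $g$, and it is potentially dense by (1).

Every $C\in U$ has genus $g>d$, so $C\ne D$ and $C\cap D$ is finite. Hence $Y\to U$ has finite fibres. Since $\dim U=g$, it is dominant.

*Step 3: translation.* Since $d$ is prime to $g-1$, the number $\gcd(d,2g-2)$ is $1$ or $2$, and in the second case $g$ is even. So we can write $g=ad+b(2g-2)$ with $a,b\in\mathbb Z$. Define morphisms over $U$ by

$$\sigma_j:Y\to P,\qquad \sigma_j(Z,C)=[aZ+bK_C]+j\,\alpha(Z,C)\qquad(j\in\mathbb Z).$$

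Choose a number field $L$ over which $S$, $H$ and $D$ are defined and for which $Y(L)$ is dense. Every $\sigma_j$ is defined over this one field. Hence the Zariski closure $W$ of $P(L)$ contains every $\sigma_j(Y)$. By Step 1, the points $\sigma_j(y_0)$ are dense in $\operatorname{Pic}^g(C_0)$.

We finish with a standard specialization argument. Suppose that $W\ne P$. Since $Y\to U$ is dominant, there is $y_1=(Z_1,C_1)\in Y$ with $\operatorname{Pic}^g(C_1)\not\subset W$. Let $T$ be the normalization of an irreducible curve in $Y$ through $y_0$ and $y_1$. Then $W\times_UT$ is a proper closed subset of $P\times_UT$, which is irreducible of dimension $g+1$.

Let $W'$ be the union of the components of $W\times_U T$ that dominate $T$. Every fibre of $W'\to T$ has dimension less than $g$. But $W'$ contains the section defined by each $\sigma_j$, so its fibre over a point above $y_0$ is all of $\operatorname{Pic}^g(C_0)$. This is a contradiction. ∎

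**Proof of Theorem 1.** Let $A$ be a smooth hyperplane section of $S$ in any projective embedding, and let $d\ge2$ be its genus. By (3), $d$ is good. Choose $m\ge2$ prime to $d$, for example $m=d+1$. A smooth member of $|mA|$ has genus

$$n=m^2(d-1)+1 .$$

Then $d<n$ and $d$ is prime to $n-1$. By Proposition 5, $S^{[n]}$ is potentially dense. ∎

## 4. Proof of Theorem 2

Both $1$ and $g-2$ are prime to $g-1$. By Proposition 5, it suffices to show that one of them is good. The Bogomolov–Mumford theorem says that $1$ is always good, so quoting it would finish the proof. We avoid it, because we only need to lower the genus by two.

We use the following standard facts; see [SD] and [Hu, Chapters 1–2].

- **(a)** $S$ is simply connected, and its topological Euler characteristic is $e(S)=c_2(S)=24$.
- **(b)** An integral curve on $S$ of arithmetic genus $a\ge1$ is linearly equivalent to a smooth curve of genus $a$.
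- **(c)** Let $H$ be the class of a smooth curve of genus $3$. If $H\cdot\Gamma>0$ for every curve $\Gamma$, and $S$ has no integral curve of arithmetic genus one, then $|H|$ embeds $S$ as a quartic in $\mathbb P^3$.

If $S$ contains a smooth curve of genus one, then $1$ is good by (3). *We assume from now on that it contains none.*

Let $H$ be the class of any smooth curve of genus $g\ge2$, and let $N_H\subset|H|$ be the closed set of non-integral members. The components of these members have bounded degree, so they lie in finitely many linear equivalence classes. By (b), $N_H$ is a finite union of sets

$$|\Gamma_1|+\dots+|\Gamma_r|+F\qquad(r\ge0), \tag{4}$$

where each $\Gamma_i$ is a smooth curve of genus $g_i\ge2$ and $F$ is a fixed sum of smooth rational curves, possibly empty. Addition of effective divisors is a finite map, so the set (4) has dimension $\sum g_i$. This is less than $g$.

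We will also use that $k$ general points lie on no member of a family of curves of dimension less than $k$.

**Lemma 6.** *Let $X$ be $S$ or its blow-up at a point. No pencil on $X$ consists entirely of smooth curves.*

*Proof.* The total space $X'\subset X\times\mathbb P^1$ of such a pencil would have $e(X')=e(X)+\#\{\text{base points}\}\ge24$. It would also be a smooth fibration over $\mathbb P^1$ in curves of some genus $\gamma$, so that $e(X')=2(2-2\gamma)\le4$. ∎

**Lemma 7.**

1. *If $\dim N_H\le g-2$, then $g-1$ is good.*
2. *If $g\ge3$ and $\dim N_H\le g-3$, then $g-2$ is good.*

*Proof.* For the first part, the members of $|H|$ through $g-1$ general points form a pencil of integral curves. By Lemma 6 one of them is singular, so it has geometric genus at most $g-1$.

For the second part, let $\Sigma\subset|H|$ be the union of $N_H$ and the set of integral members of geometric genus at most $g-2$. It is closed, by lower semicontinuity of the geometric genus. It suffices to prove that

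$$\dim\Sigma\ge g-2 .$$

Indeed, $\Sigma$ then meets the plane of members through $g-2$ general points, and this plane misses $N_H$.

*The case $g\ge4$.* For $x\in S$, the members singular at $x$ form a linear space $\Lambda_x$ of dimension at least $g-3\ge1$. Let $D\in\Lambda_x\setminus\Sigma$ have multiplicity $\mu\ge2$ at $x$. Its strict transform on the blow-up at $x$ has arithmetic genus $g-\binom\mu2$ and geometric genus at least $g-1$. So $\mu=2$ and the strict transform is smooth. By Lemma 6, every line in $\Lambda_x$ must therefore meet $\Sigma$. Hence $\Sigma\cap\Lambda_x$ is nonempty, of dimension at least $g-4$.

Let $S^\circ\subset S$ be the complement of the finitely many divisors $F$ in (4). By the previous paragraph,

$$I=\{(x,D)\in S^\circ\times\Sigma: x\in\operatorname{Sing}D\}$$

has dimension at least $g-2$. The fibre of $I\to\Sigma$ over $D$ is finite unless $D$ lies in a set (4) with two of its moving summands equal. Such $D$ form a family of dimension at most $\dim N_H-1\le g-4$, so the part of $I$ above them has dimension at most $g-3$. Therefore $\dim\Sigma\ge g-2$.

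*The case $g=3$.* Here $N_H$ is finite. A curve $\Gamma$ with $H\cdot\Gamma=0$ would lie in a two-dimensional family of non-integral members, so there is none. By (c), $S$ is a smooth quartic $\{f=0\}\subset\mathbb P^3$.

Let $D_x$ be the section of $S$ by its tangent plane at $x$. The map $x\mapsto D_x$ is finite, since it is given by the partial derivatives of $f$, which are cubics without a common zero. So it suffices to find a curve of points $x$ with $D_x\in\Sigma$.

Locally on $S$, choose coordinates $(t:u:v)$ on the tangent plane, depending regularly on $x$, with $x=(1:0:0)$. The equation of $D_x$ is

$$t^2q_2(u,v)+t\,q_3(u,v)+q_4(u,v)=0,$$

where $q_i$ is a form of degree $i$. Put $s_x=q_3^2-4q_2q_4$. If $D_x$ is integral, it is rational when $q_2=0$, and birational to $y^2=s_x(u,1)$ otherwise. So $D_x\in\Sigma$ whenever the binary sextic $s_x$ has zero discriminant. This condition is locally one equation on $S$, so it holds along a curve if it holds anywhere.

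Suppose that it holds nowhere. On the tangent line with direction $(u:v)$, the value $s_x(u,v)$ is the discriminant of the quadratic left after removing the double root $x$ from $f$. So the six roots of $s_x$ are tangent directions independent of the coordinates. They form a finite étale cover of $S$ inside $\mathbb P(T_S)$, which splits by (a).

Three of its sheets give pairwise complementary line subbundles of $T_S$. The third projects isomorphically onto each of the other two, so $T_S\cong M\oplus M$ for a line bundle $M$. Then $4c_2(S)=c_1(S)^2=0$, contradicting (a). ∎

**Proof of Theorem 2.** Suppose first that $S$ contains a smooth curve $\Gamma$ of genus two. Then $N_\Gamma$ is finite by (4), so $1$ is good by Lemma 7(1).

Otherwise, every smooth curve of positive genus on $S$ has genus at least $3$, and hence self-intersection at least $4$. Let $H$ be the class of the given curve of genus $g$. In a set (4) with $r\ge2$, the Hodge index theorem gives $\Gamma_1\cdot\Gamma_2\ge4$. By Riemann–Roch,

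$$\dim|\Gamma_1+\Gamma_2|\ge g_1+g_2-1+\Gamma_1\cdot\Gamma_2\ge g_1+g_2+3 .$$

So such a set has codimension at least $3$ in $|H|$. The same is true when $r=0$, since $g\ge3$.

Therefore either $\dim N_H\le g-3$, or $S$ contains a smooth curve $\Gamma$ of genus $g-2$ or $g-1$.

- If $\dim N_H\le g-3$, then $g-2$ is good by Lemma 7(2).
- If there is a smooth curve of genus $g-2$ among the $\Gamma_i$, then $g-2$ is good by (3).
- If some $\Gamma=\Gamma_i$ has genus $g-1$, apply the same codimension estimate to $|\Gamma|$. Either it produces a smooth curve of genus $g-2$, and (3) applies, or $\dim N_\Gamma\le g-3$, and Lemma 7(1) applies to $\Gamma$. Again $g-2$ is good.

In every case, Proposition 5 shows that $S^{[g]}$ is potentially dense. ∎
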